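# Transpiling Less Without Losing Fidelity: When Is It Possible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise-adaptive transpilation is normally repeated after every calibration. Huo et al. recently observed that a compiled circuit can be reused for three days with little change in output error. We turn this observation into an exact criterion and give a better way to reuse circuits: transpile against a *surrogate calibration*, a random table that is drawn from the calibration history and is distributed like a real one. Under explicit stochastic models of drift, we prove that (1) one transpilation every $\tau$ days has exactly the expected error cost of daily transpilation, for every circuit and transpiler, whenever a one-dimensional test holds for each hardware component; (2) when the test fails, the margin of failure bounds the loss, and no method with the same schedule has an asymptotically better worst case; and (3) under a sharp covariance condition, a single transpilation reproduces the whole distribution of daily output error over an unlimited horizon. The results are theoretical, and we report no experiments.

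## I. Introduction

Superconducting quantum computers have error rates that differ across qubits and change from day to day. A noise-adaptive transpiler reads the latest calibration snapshot and steers a circuit toward the better parts of the chip [2]–[4]. Repeating this for every circuit after every calibration is expensive.

Huo et al. [1] questioned this practice on 127-qubit IBM computers. They found that random mapping gives comparable average fidelity, and that the output error of a reused circuit stays stable over 72 hours. Kurniawan et al. [6] found that averaged calibration data can give better circuits than the latest snapshot.

However, these findings concern particular circuits, transpilers and devices, and other experiments report large gains from fresher data [5]. They do not say when reuse is free, how long it stays free, or whether a different method could do better.

*This work determines how rarely one can transpile while matching daily transpilation on the latest snapshot, with the transpiler treated as a black box.*

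**We establish the following findings:**

1. For independently drifting components, the loss from transpiling every $\tau$ days is at most a weighted sum of explicit gaps $\eta_i(\tau)$. When the gaps vanish, the loss is exactly zero for all circuits and transpilers (Theorem 1). In a two-state example, we lose nothing with a 27-day period, while the snapshot reuse of [1] loses at every period above one day.
2. A rank-matching step matches or improves on snapshot reuse [1] and on calibration averaging [6], for every transpiler. It can strictly beat daily transpilation (Theorem 2).
3. Mappings can be randomized to spread load at exactly no expected cost (Proposition 3).
4. The bound of Theorem 1 is asymptotically optimal. For a natural class of drift, it stays optimal against adaptive schedules with caching (Theorem 4).
5. On large devices, matching $T$ days of daily transpilation takes either one transpilation or $\Omega(T)$ of them (Corollary 5).
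6. For correlated noise with a Gaussian copula, we find the threshold at which one transpilation reproduces the distribution of every output metric (Theorem 6).

The couplings we use come from the classical comparison of statistical experiments. Sec. V separates these tools from our contribution.

## II. Background and Motivation

### A. Noise Effects and Output Error

A *component* is a separately calibrated resource, such as a one-qubit gate, a coupler or a readout. If one use of component $i$ fails with probability $p_i$, its *error rate* is $w_i=-\ln(1-p_i)$. A circuit that uses component $i$ a total of $x_i$ times has *error cost*

$$\Lambda=\langle w,x\rangle .$$

The usual estimated success probability is $e^{-\Lambda}$.

Huo et al. measure output error by the Kullback–Leibler divergence (KLD) between the ideal and noisy output distributions. With independent stochastic faults, a run is fault-free with probability $e^{-\Lambda}$, so the KLD is at most $\Lambda$. Theorems 1 and 2 concern $\Lambda$. Theorems 4 and 6 apply to the KLD itself.

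### B. Transpilation as a Black Box

Fix a logical circuit and a coupling graph. A *transpiler* is any measurable, possibly randomized, map from calibration tables to compiled circuits. We do not assume that it is optimal. Let $x_i(y)\in[0,X_i]$ be the number of uses of component $i$ on input $y$, averaged over the transpiler's seed.

### C. Motivation for this Study

A snapshot is an imperfect measurement, taken before the circuit runs. A long history can therefore predict next week's noise as well as today's snapshot predicts today's.

Passing a better prediction to a heuristic transpiler carries no guarantee, however. Averaging shrinks extreme values, for example, and can disable a pass that avoids couplers above a fixed cutoff. We avoid this problem by preserving the distribution of the transpiler's input.

## III. Methodology

**Device Model:** There are $d$ components. On day $t$, the device publishes a snapshot $c_t$, and circuits run under true rates $w_t\ge0$. The process $(c_t,w_t)_{t\in\mathbb Z}$ is stationary, and $w_t$ is integrable. It may contain a frozen random part due to fabrication. The history is $H_t=(c_s)_{s\le t}$, and $H=H_0$.

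In RQ1–RQ5, the $d$ component processes are independent of one another. Their distributions and their dependence over time are arbitrary unless stated. RQ6 allows dependence between components.

**Strategies Compared:** An *input* $v$ is a table generated on day 0 from $H$ and fresh random bits. It is *componentwise* if each $v_i$ uses only the history of component $i$ and its own random bits. The circuit compiled from $v$ is used for $\tau$ days. Snapshot reuse is the choice $v=c_0$.

Define the snapshot forecast and the history forecast by

$$m(c_0)=\mathbb E[w_0\mid c_0],\qquad \mu=\mathbb E\Big[\frac1\tau\sum_{a=0}^{\tau-1}w_a\,\Big|\,H\Big].$$

By independence, $m_i$ and $\mu_i$ depend only on the data of component $i$. By stationarity, they have equal means. Conditioning gives the expected cost per day of daily transpilation and of reuse:

$$C_{\rm daily}=\mathbb E\langle m(c_0),x(c_0)\rangle,\qquad C_\tau(v)=\mathbb E\langle\mu,x(v)\rangle. \tag{1}$$

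If the process is mixing and the strategy is repeated every $\tau$ days, the ergodic theorem makes these the almost-sure long-run averages on a single chip. If there is a frozen random part, they also average over chips.

**Statistical Tools used for Analysis:** For an integrable $Z$ with quantile function $F_Z^{-1}$, the generalized Lorenz curve is $L_Z(q)=\int_0^qF_Z^{-1}(s)\,ds$. It is convex, with $L_Z(0)=0$ and $L_Z(1)=\mathbb EZ$. We use three standard facts [9], [10].

- **(F1)** $L_Z(q)=\sup_r\{qr-\mathbb E(r-Z)_+\}$. If $Z\in[0,1]$, some $r\in[0,1]$ attains the supremum.
- **(F2)** $\mathbb E[Z\mathbf 1_{\mathcal E}]\ge L_Z(\Pr\mathcal E)$ for every event $\mathcal E$. Equality holds if $Z=F_Z^{-1}(V)$ with $V$ uniform and $\mathcal E=\{V<q\}$.
- **(F3)** (Strassen's theorem.) Let $\mathbb EY=\mathbb EZ$. Then $L_Z\le L_Y$ on $[0,1]$ if and only if $Y$ and $Z$ have a coupling $(Y',Z')$ with $\mathbb E[Z'\mid Y']=Y'$.

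Our central quantity is the *ranking gap*

$$\eta_i(\tau)=\max_{0\le q\le1}\{L_{\mu_i}(q)-L_{m_i}(q)\}\ \ge 0 .$$

To interpret it, take many components of the same kind. Select the best fraction $q$ once from the history, or reselect it daily from the snapshot. The gap is zero when, for every $q$, the first selection has no more error over the $\tau$ days than the second. No circuit or transpiler enters this test.

## IV. Observations and Analysis

We first study where circuits should be mapped, and then how often the mapping must be renewed.

### A. Spatial Observations and Analysis

**RQ1: Can one randomized mapping match $\tau$ days of noise-adaptive mappings?**

**Theorem 1.** *For every $\tau$, there is a componentwise input $u$ with the distribution of $c_0$ such that, for every circuit and every transpiler,*

$$|C_\tau(u)-C_{\rm daily}|\le\sum_{i=1}^dX_i\,\eta_i(\tau).$$

*In particular, the two costs are equal when all gaps vanish.*

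We call $u$ the *surrogate calibration*.

*Proof.* Fix a component and drop its index. Let $e=\mathbb Em=\mathbb E\mu$.

*Step 1: clip the snapshot forecast.* We construct a function $\tilde m$ of the report such that

$$\mathbb E(\tilde m-m)_+=\mathbb E(m-\tilde m)_+=\eta,\qquad L_\mu\le L_{\tilde m}. \tag{2}$$

If $\eta=0$, take $\tilde m=m$. Otherwise, convexity gives $L_\mu(q)\le qe$, and (F1) gives $L_m(q)\ge qe-\mathbb E(e-m)_+$. Hence

$$\eta\le\mathbb E(e-m)_+=\mathbb E(m-e)_+ .$$

By continuity, there are $\alpha\le e\le\beta$ with $\mathbb E(\alpha-m)_+=\mathbb E(m-\beta)_+=\eta$. Let $\tilde m$ be $m$ clipped to $[\alpha,\beta]$. The first part of (2) holds, and $\mathbb E\tilde m=e$.

Put $q_1=\Pr(m<\alpha)$ and $q_2=\Pr(m\le\beta)$. On $[q_1,q_2]$, we have $L_{\tilde m}=L_m+\eta\ge L_\mu$. On each of $[0,q_1]$ and $[q_2,1]$, the function $L_{\tilde m}$ is affine and is at least $L_\mu$ at both endpoints. Since $L_\mu$ is convex, (2) follows.

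*Step 2: sample the surrogate.* By (F3), there is a coupling $(Y',Z')$ of $\tilde m$ and $\mu$ with $\mathbb E[Z'\mid Y']=Y'$. Draw $c'$ with the distribution of the report. Then draw $Z''$ from the distribution of $Z'$ given $Y'=\tilde m(c')$. Thus $Z''$ is distributed as $\mu$, and $\mathbb E[Z''\mid c']=\tilde m(c')$.

On day 0, compute $\mu$ from the history, and draw $u$ from the distribution of $c'$ given $Z''=\mu$. The pair $(u,\mu)$ is then distributed as $(c',Z'')$.

*Step 3: compare costs.* Do this independently for all components. Then $u$ is distributed as $c_0$, and $\mathbb E[\mu_i\mid u]=\tilde m_i(u_i)$. By (1),

$$C_\tau(u)-C_{\rm daily}=\sum_i\mathbb E\big[x_i(c_0)\,(\tilde m_i-m_i)(c_{0,i})\big].$$

Since $0\le x_i\le X_i$, (2) places the $i$th term in $[-X_i\eta_i,X_i\eta_i]$. ∎

The proof is unchanged if each component's history is replaced by a summary, such as its last $k$ reports, with $\mu_i$ and $\eta_i$ defined from that summary. For finitely many report and summary values, Step 2 is a linear feasibility problem. One surrogate serves every circuit in a workload.

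**Two-state example.** Let each component have rate $w_t=w_*+gz_t$, where $0<g\le w_*$. The state $z_t=\pm1$ flips each day with probability $f\in(0,1/2)$. Each report gives the wrong sign independently with probability $\varepsilon<1/2$. Put

$$\lambda_\tau=\frac1\tau\sum_{a<\tau}(1-2f)^a\ \ge\ 1-f(\tau-1).$$

Then $m=w_*+g(1-2\varepsilon)c_0$ and $\mu=w_*+g\lambda_\tau Z$, where $Z=\mathbb E[z_0\mid H]$. The variable $Z$ is symmetric, and $\mathbb E|Z|=1-2\varepsilon^*$, where $\varepsilon^*$ is the least probability of misidentifying $z_0$ from $H$.

The curve $L_m$ is affine on each half of $[0,1]$, so $L_\mu-L_m$ is convex on each half. Its maximum is therefore at $0$, $1/2$ or $1$, which gives

$$\eta(\tau)=\frac g2\big[(1-2\varepsilon)-\lambda_\tau(1-2\varepsilon^*)\big]_+ .$$

A majority vote over the last three reports shows that $\varepsilon^*\le3\varepsilon^2-2\varepsilon^3+2f$. For the illustrative values $\varepsilon=0.1$ and $f=0.005$, this is $0.038$. Since $\lambda_{27}\ge0.87$ and $0.87\times0.924>0.8$, we get $\eta(27)=0$.

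For comparison, define the *gain* as the cost saved relative to transpiling on an independent snapshot. Snapshot reuse multiplies the daily gain by exactly $\lambda_\tau$. It loses part of any positive gain for every $\tau\ge2$, and about 12% at $\tau=27$.

> **Observation 1.** Lossless reuse does not require a stable device. It suffices that the history ranks components as well as a single snapshot does.

**RQ2: Can we improve on existing ways of using calibration data?**

Snapshot reuse is componentwise. So are the averaged, windowed and variance-adjusted tables of [6]. One construction applies to all of them.

**Theorem 2.** *Fix a circuit, a transpiler and a componentwise input $v$. Let $h_i(y)=\mathbb E[x_i(v)\mid v_i=y]$ and $q_i(s)=\Pr(h_i(v_i)>s)$. There is a componentwise input $v^*$, distributed as $v$, with*

$$C_\tau(v^*)=\sum_i\int_0^{X_i}L_{\mu_i}(q_i(s))\,ds\ \le\ C_\tau(v).$$

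*For $v=c_0$, we also have*

$$C_\tau(v^*)-C_{\rm daily}\le\sum_i\int_0^{X_i}(L_{\mu_i}-L_{m_i})(q_i(s))\,ds. \tag{3}$$

*The right side is strictly negative if all gaps vanish and, for some $i$, $L_{\mu_i}<L_{m_i}$ on $(0,1)$ and $h_i(c_{0,i})$ is not almost surely constant.*

*Proof.* The other coordinates of $v$ are independent of $(\mu_i,v_i)$. Therefore, by (F2),

$$\mathbb E[\mu_ix_i(v)]=\mathbb E[\mu_ih_i(v_i)]=\int_0^{X_i}\mathbb E[\mu_i\mathbf 1\{h_i(v_i)>s\}]\,ds\ge\int_0^{X_i}L_{\mu_i}(q_i(s))\,ds. \tag{4}$$

Let $V_i$ be the quantile rank of $\mu_i$, with ties broken at random. Then $V_i$ is uniform and $\mu_i=F_{\mu_i}^{-1}(V_i)$. Draw $v_i^*$ from the distribution of $v_i$ given that $h_i(v_i)$ equals its own $(1-V_i)$-quantile.

The input $v^*$ is distributed as $v$, so it has the same functions $h_i$. Up to null sets, $\{h_i(v_i^*)>s\}=\{V_i<q_i(s)\}$. Hence (4) is an equality for $v^*$, which proves the first claim.

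Applying (4) with $v=c_0$ and $m_i$ in place of $\mu_i$ bounds $C_{\rm daily}$ from below and gives (3). If $h_i(c_{0,i})$ is not constant, then $q_i(s)\in(0,1)$ on an interval of positive length. This gives strictness. ∎

In general, $v^*$ depends on the transpiler through $h_i$. Suppose, however, that reports are scalar and that raising a reported error never increases that component's usage. Then $h_i$ is nonincreasing, so $v_i^*=F_{v_i}^{-1}(V_i)$ also gives equality in (4). This choice needs no further knowledge of the transpiler.

The condition holds for any transpiler that minimizes $\langle y,x\rangle$ over a candidate list fixed independently of $y$. Indeed, if $y$ and $y'$ differ only in coordinate $i$, adding their optimality inequalities gives $(y_i'-y_i)(x_i(y')-x_i(y))\le0$.

> **Observation 2.** Rank matching never worsens a componentwise preprocessing rule. When the history ranks components strictly better than a snapshot, it gives both fewer transpilations and lower cost than the daily baseline.

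**RQ3: Can load be spread without paying for it?**

Huo et al. propose random mapping to relieve heavily used qubits. Surrogates offer randomization with a guarantee on its cost.

Let $J$ jobs use a deterministic transpiler, with surrogates $u^1,\dots,u^J$ drawn independently given $H$. We measure the concentration caused by calibration data as

$$I_J=\mathbb E\Big\|\frac1J\sum_jx(u^j)-\mathbb Ex(c_0)\Big\|^2 .$$

If all jobs use the day's snapshot, this becomes $I_{\rm daily}=\mathbb E\|x(c_0)-\mathbb Ex(c_0)\|^2$. Define the maximal correlation $\kappa\in[0,1]$ by

$$\kappa^2=\sup_\phi\frac{\operatorname{Var}\mathbb E[\phi(u)\mid H]}{\operatorname{Var}\phi(u)} .$$

**Proposition 3.** *$I_J\le\big(\kappa^2+(1-\kappa^2)/J\big)I_{\rm daily}$. If all gaps vanish, every job has expected cost $C_{\rm daily}$.*

*Proof.* Expand the square. Each of the $J$ diagonal terms equals $I_{\rm daily}$. Each of the $J(J-1)$ cross terms equals $\sum_i\operatorname{Var}\mathbb E[x_i(u)\mid H]\le\kappa^2I_{\rm daily}$. Divide by $J^2$. The cost statement is Theorem 1. ∎

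For independent components, $\kappa$ is the largest of the single-component maximal correlations [11]. In the numerical example with $\tau=1$, let $\hat\varepsilon\le0.038$ be the error of the majority vote. Obtain $u_i$ by multiplying the vote by an independent random sign of mean $0.8/(1-2\hat\varepsilon)$. Then $\mathbb E[z_{0,i}\mid u_i]=0.8\,u_i$, exactly as for a real report, and $\kappa^2\le(0.8/0.924)^2<3/4$.

> **Observation 3.** Surplus information in the history can be spent on longer reuse or on more diverse mappings, with no change in expected cost.

### B. Temporal Observations and Analysis

**RQ4: Could another input, an adaptive schedule or a cache do better?**

For lower bounds, let the components be the readouts of $d$ identically distributed qubits, with rates scaled to lie in $[0,1]$. The benchmark prepares $n$ qubits in $|0\rangle$ and measures them. A compiled circuit is a *placement* on $n$ distinct qubits, and its KLD equals $\Lambda$ exactly. The daily transpiler picks the $n$ smallest values of $m_i$. Here $X_i=1$, so Theorem 1 guarantees a loss of at most $d\,\eta(\tau)$.

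An *adaptive policy* sees every snapshot and decides when to make calls. Each call produces any placement it chooses. It stores all placements and may run any stored one on any day.

Let $L^{(a)}$ be the Lorenz curve of $\mathbb E[w_{a,i}\mid H]$. We call the drift *single-index* if these forecasts, for all $a\ge0$, are nondecreasing functions of one scalar statistic. The two-state example is single-index, with statistic $Z$.

**Theorem 4.**

*(a) For every $\tau$, there is an $n$ such that every placement chosen on day 0 and kept for $\tau$ days has expected cost per day at least*

$$C_{\rm daily}+d\,\eta(\tau)-\sqrt d/2-1 .$$

*(b) Let $T\ge3$ and $q=n/d$. Every adaptive policy that makes at most $T/\tau$ calls in $T$ days has expected cost per day at least*

$$C_{\rm daily}+d\Big[\frac1\tau\sum_{a<\tau}L^{(a)}(q)-L_m(q)\Big]-3\sqrt{d\ln T}.$$

*For single-index drift and the $n$ of part (a), the middle term is at least $d\,\eta(\tau)-1$.*

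*Proof.* For every vector $z$, placement $x$ and real $r$,

$$\langle z,x\rangle\ge nr-\sum_i(r-z_i)_+ . \tag{5}$$

Equality holds when $x$ selects the $n$ smallest entries and $r$ is the largest of them.

Let $F$ and $\hat F$ be the true and empirical distribution functions of $m_1,\dots,m_d$. We have $\mathbb E|\hat F(s)-F(s)|\le1/(2\sqrt d)$ for every $s$. The equality case of (5) and (F1) give

$$C_{\rm daily}=d\,\mathbb E\max_{r\in[0,1]}\Big\{qr-\int_0^r\hat F\Big\}\le d\,L_m(q)+\frac{\sqrt d}2 . \tag{6}$$

(a) Apply (5) to $z=\mu$, take expectations and optimize $r$. Every placement chosen on day 0 costs at least $d\,L_\mu(q)$. The function $L_\mu-L_m$ is 1-Lipschitz, so some $n\in\{1,\dots,d\}$ satisfies $d\,(L_\mu-L_m)(n/d)\ge d\,\eta(\tau)-1$. Combine this with (6).

(b) Condition on the policy's random bits, so that it is deterministic. Number the days $1,\dots,T$.

By stationarity, $L^{(a)}$ is the Lorenz curve of $\mathbb E[w_{0,i}\mid H_{-a}]$. Each of these variables is a conditional expectation of the previous one. By (F3), $L^{(a)}(q)$ is nondecreasing in $a$.

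Fix a day $t$. For $1\le s\le t$, put $\nu^s=\mathbb E[w_t\mid H_s]$, and let $r_s\in[0,1]$ attain (F1) for $L^{(t-s)}(q)$. By (5), every placement satisfies

$$\langle\nu^s,x\rangle\ge d\,L^{(t-s)}(q)-Y_s,\qquad Y_s=\sum_i\big[(r_s-\nu_i^s)_+-\mathbb E(r_s-\nu_i^s)_+\big].$$

Let call $j$ produce the placement $x^j$. Define $Z_{j,s}=\langle\nu^s-w_t,x^j\rangle$ if that call occurs on day $s$, and $Z_{j,s}=0$ otherwise. The history $H_s$ determines whether the call occurs on day $s$ and, if so, its placement. Given $H_s$, the rates $w_{t,i}$ are independent with means $\nu_i^s$.

Hoeffding's lemma now shows that each $W$ among the $Y_s$ and $Z_{j,s}$ satisfies $\mathbb Ee^{\zeta W}\le e^{\zeta^2d/8}$ for all real $\zeta$. The maximum of $N$ such variables has expectation at most $\sqrt{(d\ln N)/2}$. There are at most $T$ variables $Y_s$ and at most $T^2$ variables $Z_{j,s}$.

Let $a_t$ be the number of days since the latest call. Every stored placement has age at least $a_t$. Whichever one is run, its cost is at least

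$$d\,L^{(a_t)}(q)-\max_sY_s-\max_{j,s}Z_{j,s}.$$

The two maxima have total expectation at most $(1+2^{-1/2})\sqrt{d\ln T}$.

Each value of $a_t$ occurs at most once per call, and hence on at most a fraction $1/\tau$ of the days. Monotonicity in $a$ gives, on every run,

$$\frac1T\sum_tL^{(a_t)}(q)\ge\frac1\tau\sum_{a<\tau}L^{(a)}(q).$$

Average over days, subtract (6), and use $\ln T\ge1$ to obtain the bound.

Finally, quantile functions add for nondecreasing functions of a common statistic. Single-index drift therefore gives $L_\mu=\frac1\tau\sum_{a<\tau}L^{(a)}$, and the last claim follows as in (a). ∎

> **Observation 4.** On this benchmark family, the best achievable worst-case loss is $d\,\eta(\tau)$ up to lower-order terms. For single-index drift, drift detection and caching cannot improve the leading term.

**RQ5: When does one transpilation suffice for any horizon?**

Let $\mathcal T_i=\bigcap_s\sigma(c_{r,i}:r\le s)$ be the remote past of component $i$. Assume that $\mu_i^\infty=\mathbb E[w_{t,i}\mid\mathcal T_i]$ does not depend on $t$, which excludes persistent periodic effects. This variable represents the permanent quality of the component.

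**Corollary 5.** *If $L_{\mu_i^\infty}\le L_{m_i}$ for all $i$, then for every horizon $T$, one transpilation matches daily transpilation for every circuit and transpiler.*

*If this condition fails in the setting of Theorem 4, there are $\gamma>0$ and $\tau_0$, depending only on the component process, with the following property. For $T\ge3$, $d\ge16\gamma^{-2}\ln T$ and a suitable $n$, every adaptive policy with at most $T/\tau_0$ calls loses at least $\gamma d$ per day in expectation.*

*Proof.* For every $\tau$, we have $\mathbb E[\mu_i\mid\mathcal T_i]=\mu_i^\infty$. By (F3), $L_{\mu_i}\le L_{\mu_i^\infty}\le L_{m_i}$. Apply Theorem 1 with $\tau=T$.

For the converse, backward martingale convergence gives $\mathbb E[w_{0,i}\mid H_{-a}]\to\mu_i^\infty$ in $L^1$. By (F1), $L^{(a)}\to L_{\mu^\infty}$ uniformly. Hence the bracket in Theorem 4(b) is at least some $2\gamma>0$ for some $q$ and some $\tau=\tau_0$. Rounding $qd$ to an integer costs at most 1. The loss is at least $2\gamma d-4\sqrt{d\ln T}\ge\gamma d$. ∎

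> **Observation 5.** On large devices, either one transpilation suffices or a constant fraction of the daily transpilations is necessary in the worst case.

**RQ6: Can the output error itself be matched, including under correlated noise?**

We now drop independence and assume a Gaussian copula. After an invertible change of coordinates, the snapshot is a Gaussian vector $c_t$. The physical noise is any fixed function of another Gaussian vector $\theta_t$. It may include crosstalk and coherent errors, and its marginal distributions are unrestricted. Assume that

$$c_t=S+N_t,\qquad\theta_t=S'+D_t,$$

with all variables centered and jointly Gaussian. The frozen pair $(S,S')$ is independent of the stationary process $(N_t,D_t)$, whose auto- and cross-covariances tend to zero with the lag. We assume that $S$ and the joint vector $(c_t,\theta_t)$ have nonsingular covariance matrices.

Let $\bar c$ be the mean of the last $k$ snapshots up to day 0. Write

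$$\Sigma=\operatorname{Cov}(c_t),\quad K=\mathbb E\,\theta_tc_t^\top,\quad A=\operatorname{Cov}(S),\quad B=\mathbb E\,S'S^\top,\quad A_k=\operatorname{Cov}(\bar c),$$

$$G_{\rm daily}=K\Sigma^{-1}K^\top,\qquad G_k=BA_k^{-1}B^\top,\qquad G_\infty=BA^{-1}B^\top .$$

The matrix $G_{\rm daily}$ is the covariance of today's noise that today's snapshot explains. The matrix $G_k$ is the covariance of far-future noise that $\bar c$ explains. Since the covariances of $N_t$ decay, $G_k\to G_\infty$. Below, $\succeq$ is the positive semidefinite order and $^+$ is the pseudoinverse.

**Theorem 6.**

*(a) Suppose that $G_k\succeq G_{\rm daily}$. Define*

$$u=K^\top G_k^+BA_k^{-1}\bar c+\xi,\qquad\xi\sim\mathcal N(0,\ \Sigma-K^\top G_k^+K),$$

*with $\xi$ drawn independently. The total variation distance $\delta_t$ between $(u,\theta_t)$ and $(c_t,\theta_t)$ tends to zero. It is exactly zero whenever $D_t$ is uncorrelated with $\bar c$. For every circuit and transpiler, the day-$t$ KLD of the circuit compiled once from $u$ is within total variation $\delta_t$ of the KLD under daily transpilation. The same holds for every other output metric.*

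*(b) Conversely, if any input $u$ generated on day 0 makes $(u,\theta_t)$ converge in distribution to $(c_0,\theta_0)$, then $G_\infty\succeq G_{\rm daily}$.*

Thus $G_\infty\succeq G_{\rm daily}$ is necessary, and $G_\infty\succ G_{\rm daily}$ is sufficient with finitely many snapshots.

*Proof.* We use the Schur complement criterion [12]. For $\Sigma\succ0$ and $G\succeq0$, the following are equivalent:

- $\begin{pmatrix}\Sigma&K^\top\\K&G\end{pmatrix}\succeq0$;
- $G\succeq K\Sigma^{-1}K^\top$;
- $GG^+K=K$ and $\Sigma\succeq K^\top G^+K$.

(a) The criterion with $G=G_k$ shows that $\xi$ is well defined. Put $M=K^\top G_k^+BA_k^{-1}$. Then

$$MA_kM^\top=K^\top G_k^+K,\qquad BM^\top=G_kG_k^+K=K .$$

Consequently,

$$\operatorname{Cov}(u)=\Sigma,\qquad\mathbb E\,\theta_tu^\top=K+\mathbb E[D_t\bar c^\top]M^\top .$$

The centered Gaussian pairs $(u,\theta_t)$ and $(c_t,\theta_t)$ have the same covariance, apart from the last term. When that term vanishes, their distributions coincide. In general, it tends to zero. The densities then converge, and Scheffé's lemma gives $\delta_t\to0$.

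Both strategies obtain the output metric by applying the same randomized map to the pair (transpiler input, noise). Such a map cannot increase total variation distance.

(b) The convergence forces $u\sim\mathcal N(0,\Sigma)$. The entries of $\theta_tu^\top$ are then bounded in $L^2$, so $\mathbb E\,\theta_tu^\top\to K$. Time averages of $D_t$ tend to zero in $L^2$. Averaging over $t$ therefore gives $\mathbb E\,S'u^\top=K$.

The centered Gaussian residual $S'-BA^{-1}S$ is independent of $S$ and of the process $N_t$. It is thus independent of the history, and of $u$. It follows that $\mathbb E[BA^{-1}Su^\top]=K$. The covariance matrix of $(u,BA^{-1}S)$ is the block matrix above with $G=G_\infty$, and the criterion gives $G_\infty\succeq G_{\rm daily}$. ∎

**Three-parameter example.** Let $\Gamma$ be any nonsingular spatial correlation matrix, and let the transient terms be independent across days. Take

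$$\Sigma=\operatorname{Cov}(\theta_t)=\Gamma,\quad K=\rho_0\Gamma,\quad B=\rho_\infty\Gamma,\quad A=b\Gamma,$$

with positive parameters. A report has correlation $\rho_0$ with the same day's noise, $\rho_\infty$ with later noise, and $b$ with later reports. The condition in (a) becomes

$$\rho_\infty\ge\rho_0\sqrt{b+(1-b)/k},$$

and the surrogate is $u=(\rho_0/\rho_\infty)\bar c+\xi$.

Snapshot reuse reproduces the daily joint distribution only when $\rho_\infty=\rho_0$. In contrast, take $\rho_0=0.7$ and $\rho_\infty=b=0.6$. Three snapshots then satisfy the condition, because $0.49\,(0.6+0.4/3)<0.36$. One transpilation gives exactly the daily KLD distribution on every day $t\ge1$.

This equality concerns each day separately, and the distribution includes fabrication randomness. On a particular chip, either strategy may do better.

> **Observation 6.** A single transpilation can reproduce the mean, variance and tails of daily output error indefinitely, even when each snapshot loses predictive power after one day.

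## V. Related Work

Noise-adaptive mapping was developed by Murali et al. [2] and by Tannu and Qureshi [3]. Nation and Treinish [4] rescore the placements of an already routed circuit, and Wilson et al. [5] remeasure the device just before transpiling. Tannu and Qureshi [13] also proposed diversified mappings.

The closest studies are those of Huo et al. [1], who propose reuse and random mapping, and Kurniawan et al. [6], who show the value of historical calibration data. Both are empirical. Dasgupta and Humble [7] bound how a fixed circuit's output changes with the noise distribution, which is a different comparison from the one with a freshly compiled circuit. In online optimization, lazy algorithms [14] and recent sharp oracle bounds [15] trade solver calls against regret. They assume an optimization oracle, whereas our baseline is an arbitrary heuristic rerun daily.

The idea of degrading better information to imitate worse information is Blackwell's [8]. Its martingale form is due to Strassen [9], and linear Gaussian experiments were compared by Hansen and Torgersen [16]. Step 1 of Theorem 1 is an explicit one-dimensional form of the approximate Strassen theorem of Gozlan et al. [17]. Convex order and related gaps are established ways to compare forecasts [18], [19], and have recently been used for safe model updates [20]. Resampling a black box's inputs while preserving their distribution comes from mechanism design [21], [22], as does the word "surrogate." Theorem 2 adapts that technique.

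*Our contribution is to apply these tools across time to transpilation. To our knowledge, the lossless reuse guarantees for arbitrary transpilers, the matching lower bound against adaptive caching, and the dichotomy between one call and linearly many calls are new.*

## VI. Conclusion

For independent components, the cost of transpiling less often is governed by how well the calibration history ranks hardware components. When it ranks them at least as well as a fresh snapshot, a surrogate calibration removes the expected loss for every circuit and transpiler. Otherwise, the ranking gap gives an asymptotically tight bound. Under a Gaussian copula, a sharp covariance condition extends the equality to the whole distribution of output error.

These results assume stationary drift with known distributions. Estimating those distributions requires error measurements at execution time, and we have not analyzed the estimation error. The lower bounds are informative mainly for large devices. Whether a given processor passes either test remains an experimental question.
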